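\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{The analytic Bergman projection at points where the Levi form degenerates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: The semiclassical Bergman projection of a real analytic strictly plurisubharmonic weight is known up to an exponentially small error. We extend this to weights whose Levi form degenerates, either in an arbitrary way at an isolated point, or elliptically along a complex submanifold. In a fixed neighborhood, the kernel is given by an explicit series obeying the estimates of an analytic symbol in a fractional power of $h$. In dimension one we find the best possible remainder for every real analytic subharmonic, non-harmonic weight. It is exponentially small exactly in the cases covered by the expansion.

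\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex open set and let $\Phi\in C^\infty(\Omega;\R)$ be plurisubharmonic. For $V\subset\Omega$ open and $0<h\le1$, let $H_\Phi(V)$ be the space of holomorphic functions in $L^2(V;e^{-2\Phi/h}L(dx))$, where $L(dx)$ is the Lebesgue measure, and let $K_V(x,\ol y;h)$ be its reproducing kernel. We look for an explicit kernel $\wt K$, holomorphic in $(x,\ol y)$, which approximates $K_\Omega$ near a given point and for which
\[
\wt\Pi_Vu(x)=\int_V\wt K(x,\ol y;h)\,u(y)\,e^{-2\Phi(y)/h}\,L(dy)
\]
has the reproducing property
\begin{equation}\label{rep}
\wt\Pi_V-1=\cO(1)e^{-\frac1{Ch}}:H_\Phi(V)\to H_\Phi(U),\qquad U\Subset V.
\end{equation}

When $\Phi$ is real analytic and strictly plurisubharmonic, one can take $\wt K=h^{-n}e^{2\Psi(x,\ol y)/h}a(x,\ol y;h)$, with $\Psi$ the polarization of $\Phi$ and $a$ a classical analytic symbol. This is the main theorem of Deleporte, Hitrik and Sj\"ostrand \cite{DHS}. It goes back to \cite{RSV,De}, and \cite{Cha,HX} contain other proofs. The method of \cite{DHS} has since been carried over to smooth and Gevrey weights \cite{HS,XX}, always with a positive definite Levi form. Degeneration at a point or along a submanifold is raised in \cite{DHS} as a problem for further work. At degenerate points, expansions modulo $\cO(h^\infty)$ are due to Marinescu and Savale \cite{MS} in dimension one. Chiang \cite{Chi} recently obtained them in higher dimension, for a class of quasihomogeneous models and on neighborhoods shrinking with $h$. We know of no earlier expansion at such points with an exponentially small remainder on a fixed neighborhood.

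We take the given point to be $0$, and assume that $\Phi$ is real analytic near $0$ and satisfies one of the following conditions.
\begin{itemize}
\item[(I)] $\Phi$ is strictly plurisubharmonic in a punctured neighborhood of $0$.
\item[(II)] For a splitting $x=(x',x'')$ and an integer $q\ge1$, we have near $0$
\[
\Phi''_{x\ol x}(x)\,\xi\cdot\ol\xi\asymp|\xi'|^2+|x''|^{2q-2}|\xi''|^2 .
\]
\end{itemize}
In (II) either group of variables may be absent. The condition holds for $q=1$ at every nondegenerate point. It also holds for the pullback of an analytic strictly plurisubharmonic weight by the branched covering $(x',x_n)\mapsto(x',x_n^q)$. We assume that the Taylor series of $\Phi$ at $0$ contains no terms $x^\alpha$ or $\ol x^\alpha$. Since the problem turns out to be local (Proposition \ref{local}), this is only a choice of gauge.

In each case we define integers $m,w_1,\dots,w_n$, a function $\Lambda$ and a polynomial model $P$.

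In case (I), the \L ojasiewicz inequality \cite{BM} gives an integer $k\geq 0$ with $\Phi''_{x\ol x}\ge|x|^k/C$ near $0$. Put $m=2k+2$, $w_j=1$ and $\Lambda(r)=r^2+r^{m+2}$. Let $P$ be the Taylor polynomial of $\Phi$ of degree $m$, plus $|x|^{m+2}$ times a constant so large that
\begin{equation}\label{modelI}
P''_{x\ol x}\ge\min(|x|,1)^k\max(|x|,1)^m/C\quad\text{on }\C^n .
\end{equation}
In case (II), give the variables $x'$ the weight $w_j=q$ and the variables $x''$ the weight $w_j=1$. Put $m=2q$ and $\Lambda(r)=r^m$, and let $P$ be the part of $\Phi$ of weighted degree $m$. We shall see that there are no terms of lower degree.

Write $\delta_\rho x=(\rho^{w_j}x_j)_j$, $|w|=\sum w_j$, $B_\rho=\delta_\rho\{|x|<1\}$ and $[x]=\inf\{\rho;\,x\in B_\rho\}$. In both cases $\Phi-P=\cO([x]^{m+1})$, and
\[
\Phi_t=P+t^{-m}(\Phi-P)\circ\delta_t
\]
is a family joining $\Phi_0=P$ to $\Phi_1=\Phi$. Let $\Pi_P$ be the orthogonal projection onto $H_P(\C^n)$ and $K_0$ its reproducing kernel. Let $\cS$ be the space of $u$ with $(1+|x|)^Nu\in L^2(\C^n;e^{-2P/h})$ for all $N$. We have $e^{-2(\Phi_t-P)/h}=1+\sum_{i\ge1}t^ie_i$, where the $e_i$ are polynomials in $x,\ol x$. We define
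\begin{equation}\label{rec}
K_j(\cdot,\ol y;h)=-\sum_{i=1}^j\Pi_P\big(e_i\,K_{j-i}(\cdot,\ol y;h)\big),\qquad j\ge1.
\end{equation}
This recursion takes the place of the equation $Aa=1$ of \cite{DHS}. Our main result is as follows.

\begin{theo}\label{main}
Assume {\rm (I)} or {\rm (II)}. Then \eqref{rec} defines functions $K_j(\cdot,\ol y;h)\in\cS$, entire in $(x,\ol y)$. There is $C>0$ such that, with
\[
\mathcal E_j=C^{j+1}h^{-n}\Big((jh)^{1/m}+[x]+[y]\Big)^j\,e^{C\Lambda([x]+[y])/h},
\]
we have
\begin{align}
|K_j(x,\ol y;h)|&\le\mathcal E_j,&&x,y\in\C^n,\ 0<h\le1,\ j\ge0,\label{coef}\\
\Big|K_\Omega-\sum_{j<N}K_j\Big|(x,\ol y;h)&\le\mathcal E_N,&&x,y\in B_{1/C},\ h\le1/C,\ N\ge1.\label{rem}
\end{align}
Moreover, there are $C_0,r_0>0$ such that $\wt K=\sum_{j<1/(C_0h)}K_j$ satisfies
\begin{equation}\label{expo}
|K_\Omega-\wt K|(x,\ol y;h)\le\cO(1)e^{-\frac1{Ch}}e^{(\Phi(x)+\Phi(y))/h},\qquad x,y\in B_{r_0},
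\end{equation}
and \eqref{rep} holds for all open sets $U\Subset V\subset B_{r_0}$.
\end{theo}

In case (II), scaling gives
\[
K_j(x,\ol y;h)=h^{(j-2|w|)/m}K_j(\delta_{h^{-1/m}}x,\delta_{h^{-1/m}}\ol y;1).
\]
Thus $K_\Omega(0,0)$ is, up to an exponentially small error, a realization of a series $h^{-2|w|/m}\sum c_jh^{j/m}$ with $|c_j|\le C^{j+1}j^{j/m}$. In Section \ref{sec:end} we check that the exponent $1/m$ is optimal, and that the case $q=1$ gives back the analytic symbol of \cite{DHS}. In case (I) one cannot expect pure powers of $h$. For instance, the weight $|x_1x_2|^2+|x_1|^6+|x_2|^6$ satisfies (I) and produces a logarithm, see \cite{Chi}.

It is natural to ask whether \eqref{rep} survives for all analytic weights of finite type. It does not, and in dimension one we can say exactly what replaces it. Let $n=1$ and let $\Phi$ be real analytic, subharmonic and not harmonic near $0$. In a small punctured disc, the zero set of $\Delta\Phi$ is a finite union of disjoint analytic arcs issuing from $0$. They cross the circles $|x|=r$ transversally, and $\Delta\Phi$ vanishes to a constant even order along each of them (see \cite{BM}). Let $\nu=1$ if there are no arcs, which is condition (I). Otherwise let $\nu-2\geq 2$ be the largest of these orders. For discs $U\Subset V\Subset\Omega$ centered at $0$, put
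\[
E(h)=\inf_{\wt K}\ \max_{W\in\{V,\Omega\}}\|\wt\Pi_W-1\|_{H_\Phi(W)\to H_\Phi(U)} .
\]
The infimum is over all square integrable kernels on $U\times\Omega$ which are holomorphic in $(x,\ol y)$. Two domains $W$ are needed, since $K_W$ reproduces exactly on a single one.

\begin{theo}\label{one}
If $\Omega$ is small enough, there is $C>0$ such that, for small $h$,
\[
\exp(-Ch^{-1/\nu})\le E(h)\le\exp(-h^{-1/\nu}/C).
\]
\end{theo}

So for $n=1$ the hypothesis of Theorem \ref{main} is necessary and sufficient, and its remainder is of optimal order. The obstruction is the one behind the counterexamples to analytic hypoellipticity of Christ and Geller \cite{CG} and Christ \cite{C94}, and we use their model operator. For $n\ge2$ we do not obtain a necessary and sufficient condition.

The proof of Theorem \ref{main} uses no Fourier integral operators. In Section \ref{sec:gap} we realize the Bergman projection as a spectral projection, on a space of $n$-forms which does not depend on the complex structure in the interior. The gap comes from a form of the quasi-isometry estimate of Liu, Rao and Yang \cite{LRY}, used in \cite{LRY,LZ} to deform holomorphic $n$-forms, and it needs no lower bound on the Levi form. In Section \ref{sec:flows} we construct two flows which preserve the curvature and are analytic in time. One is given by Moser's method \cite{Mo}. The other yields exponential decay by the argument of Combes and Thomas \cite{CT}. Vector fields with good commutation properties also underlie the analytic regularity results of Derridj and Tartakoff \cite{DT} at weakly pseudoconvex points. Section \ref{sec:hol} shows that the kernel of $\Phi_t$ is holomorphic in $t$ up to an exponentially small error. The two theorems are proved in Sections \ref{sec:end} and \ref{sec:one}.

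\section{A spectral gap in the middle degree}\label{sec:gap}

For a smooth real function $\varphi$, define real forms by $iA_\varphi=\ol\partial\varphi-\partial\varphi$ and $\omega_\varphi=dA_\varphi=-2i\partial\ol\partial\varphi$. Set
\[
Z_j=h\partial_{\ol x_j}+\partial_{\ol x_j}\varphi,\qquad D_\varphi=hd+iA_\varphi\wedge=\sum d\ol x_j\wedge Z_j-\sum dx_j\wedge Z_j^* .
\]
We declare the forms $dx^I\wedge d\ol x^J$ orthonormal and use unweighted $L^2$ norms. We identify $u\in L^2(e^{-2\varphi/h})$ with the $(n,0)$-form $e^{-\varphi/h}u\,dx$. Then $H_\varphi$ is the space of $D_\varphi$-closed $(n,0)$-forms in $L^2$, and $\Pi$ denotes the orthogonal projection onto it.

Let $B$ be the unit ball, let $\Sigma\subset B$ be compact, and let $\varphi\in C^\infty(\ol B)$ be plurisubharmonic. Consider the Hilbert space
\[
\cK_\varphi=\{v\in L^2(B;\Lambda^n);\ D_\varphi v=0,\ v\text{ is of type }(n,0)\text{ outside }\Sigma\}.
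\]
Let $\cN_0$ be the pointwise orthogonal projection which removes the $(n,0)$ component of an $n$-form.

\begin{prop}\label{gap}
For $v\in\cK_\varphi$ we have $\|v-\Pi v\|^2\le2\|\cN_0v\|^2$.
\end{prop}

\begin{proof}
Let $u\,dx$ be the $(n,0)$ component of $v$. The $(n,1)$ component of the equation $D_\varphi v=0$ reads $Z_ku=\sum_jZ_j^*g_{jk}$. Here the $g_{jk}$ are, up to sign, the coefficients of the $(n-1,1)$ component of $v$, so they vanish outside $\Sigma$. Give $Z=\sum d\ol x_k\wedge Z_k$ its maximal domain. For a $(0,1)$-form $\alpha\in C^1(\ol B)\cap{\rm Dom}\,Z^*$ we have
\[
(u,Z^*\alpha)=\sum_{j,k}(g_{jk},Z_j\alpha_k).
\]
Indeed, this is clear when $\alpha$ has compact support, and both sides vanish when $\alpha=0$ near $\Sigma$. By the basic estimate \cite[Section 2.1]{Ho}, such forms satisfy $\sum\|Z_j\alpha_k\|^2\le\|Z\alpha\|^2+\|Z^*\alpha\|^2$, and they are dense in ${\rm Dom}\,Z\cap{\rm Dom}\,Z^*$ for the graph norm. Hence $|(u,Z^*\alpha)|\le\|\cN_0v\|\,\|Z^*\alpha\|$ for all $\alpha\in{\rm Dom}\,Z^*$ with $Z\alpha=0$. These $Z^*\alpha$ are dense in $(\ker Z)^\perp$, so $\|u-\Pi u\|\le\|\cN_0v\|$.
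\end{proof}

The compression of $\cN_0$ to $\cK_\varphi$ therefore has kernel $H_\varphi(B)$ and spectrum in $\{0\}\cup[1/2,1]$.

We now perturb this operator. For a real $2n\times2n$ matrix $T$ near $I$, let $T_\sharp$ be the inverse of the pullback by $T$ on $\Lambda^n$, and put
\[
\cM(T)=(\det T)\,T_\sharp^*T_\sharp,\qquad\cN(T)=(\det T)\,T_\sharp^*\cN_0T_\sharp .
\]
These are rational functions of $T$. Choose $\eta=\eta(n)>0$ such that their extensions to complex $T$ satisfy $|\cM(T)-1|+|\cN(T)-\cN_0|\le1/8$ for $|T-I|\le2\eta$. Let $T(x)$ be a measurable complex matrix field with $|T-I|\le\eta$, and let $|z|=1/4$. For $f\in L^2(B;\Lambda^n)$ there is then a unique $v=R_\varphi[T]f\in\cK_\varphi$ with
\[
\big((z\cM(T)-\cN(T))v,v'\big)=(f,v'),\qquad v'\in\cK_\varphi .
\]
The operator $R_\varphi[T]$ has norm at most $8$ and depends holomorphically on $T\in L^\infty$. Writing $R_\varphi=R_\varphi[I]$, we have
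\begin{equation}\label{riesz}
\Pi=\frac1{2\pi i}\oint_{|z|=1/4}R_\varphi\,dz,\qquad R_\varphi[T_1]-R_\varphi[T_2]=R_\varphi[T_1]\,Q\,R_\varphi[T_2],
\end{equation}
where $Q$ is a matrix field with $|Q|\le1$ which vanishes where $T_1=T_2$.

Let $\varphi'$ be a second plurisubharmonic weight. We call $(F,S)$ \emph{admissible for} $(\varphi',\varphi)$ if $F$ is a bi-Lipschitz homeomorphism of $B$, equal to the identity outside $\Sigma$, with $|DF-I|\le\eta$, and $S$ is a real Lipschitz function with
\[
F^*A_{\varphi'}=A_\varphi+dS .
\]
Then $\mathcal U=e^{iS/h}F^*$ intertwines $D_{\varphi'}$ and $D_\varphi$, so it maps $\cK_{\varphi'}$ onto $\cK_\varphi$. A change of variables gives $\mathcal U^*\cM(DF)\,\mathcal U=1$ and $\mathcal U^*\cN(DF)\,\mathcal U=\cN_0$. Consequently,
\begin{equation}\label{transport}
\mathcal U\,R_{\varphi'}\,\mathcal U^*=R_\varphi[DF].
\end{equation}

\begin{prop}\label{CT}
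Let $(G_s,S_s)$, $-c<s<c$, be admissible for $(\varphi,\varphi)$. Assume that for almost every $x$, $DG_s(x)$ extends holomorphically to $|s|<c$, with $|DG_s-I|\le\eta$. Assume that $G_s={\rm id}$ on two open sets $W_0,W_1$, that $S_s=0$ on $W_0$, and that $S_s=s\gamma$ on $W_1$ for a constant $\gamma>0$. Then $1_{W_1}R_\varphi1_{W_0}$ and $1_{W_1}\Pi1_{W_0}$ have norm at most $8e^{-c\gamma/h}$.
\end{prop}

\begin{proof}
For real $s$, \eqref{transport} gives
\[
1_{W_1}R_\varphi[DG_s]1_{W_0}=e^{is\gamma/h}\,1_{W_1}R_\varphi1_{W_0}.
\]
Both sides are holomorphic for $|s|<c$. Let $s\to-ic$, and then use \eqref{riesz}.
\end{proof}

We shall apply these results on the ellipsoids $B_\rho$, in the coordinates $\delta_\rho^{-1}x$. This does not affect the $L^2$ norm of $(n,0)$-forms. Norms of vectors and matrices in these coordinates are denoted by $|\cdot|_\rho$.

\section{Two flows preserving the curvature}\label{sec:flows}

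From now on, constants do not depend on $h,\rho,t,j,N,x,y$. In case (I) we set $x''=x$. Fix a smooth $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[5/4,\infty)$. Put $\chi(x)=\chi_0(|x'|)\chi_0(|x''|)$ and
\[
\varphi_t=P+(\chi\circ\delta_\rho^{-1})(\Phi_t-P).
\]
Thus $\varphi_t=\Phi_t$ on $B_\rho$, and $\varphi_t=P$ outside the compact set $\Sigma=\delta_\rho\{|x'|,|x''|\le5/4\}\subset B_{2\rho}$.

\begin{prop}\label{flows}
There are $c_0,c_1,C>0$ such that, for all $\rho>0$ and all real $t$ with $|t|\le c_0/\rho$, the weight $\varphi_t$ is plurisubharmonic and the following holds on $B_{2\rho}$.

{\rm (a)} There is $(F_t,S_t)$, admissible for $(\varphi_t,P)$, with
\begin{equation}\label{Fbound}
|F_t(x)-x|_\rho+|DF_t(x)-I|_\rho\le C|t|\rho .
\end{equation}
For $x\in B_{\rho/2}$, $F_t(x)$ and $S_t(x)$ do not depend on $\rho$. For almost every such $x$, the quantities $F_t(x)$, $DF_t(x)$, $S_t(x)$ and $\Phi_t(F_t(x))$ extend holomorphically to $|t|\le c_0/\rho$. The extensions satisfy \eqref{Fbound} and $|S_t(x)|+|\Phi_t(F_t(x))|\le C\Lambda(\rho)$.

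{\rm (b)} The hypotheses of Proposition \ref{CT} hold for $\varphi_t$ with $c=c_0$, $\gamma=\rho^m$, $W_0=B_{c_1\rho}$ and $W_1=B_{2\rho}\setminus\ol{B_{\rho/4}}$. The same is true for $\Phi_t$ on $B_\rho$, with $W_1=B_\rho\setminus\ol{B_{\rho/4}}$.
\end{prop}

\begin{proof}
Write $A_t,\omega_t$ for $A_{\varphi_t},\omega_{\varphi_t}$. The vector fields below are Lipschitz, and smooth outside the invariant set $\Gamma=\{x''=0\}$, so that Cartan's formula applies. For (a) we find $X_t$ and a function $H_t$ with
\begin{equation}\label{moser}
i_{X_t}\omega_t=-\partial_tA_t-dH_t .
\end{equation}
The flow $F_t$ of $X_t$ then satisfies $F_t^*A_t=A_0+dS_t$, where
\[
S_t=\int_0^t(A_\tau(X_\tau)-H_\tau)\circ F_\tau\,d\tau .
\]
For (b) we fix $t$ and find a real analytic $g$ and a field $X_g$ with $i_{X_g}\omega_t=dg$. We take $f=\vartheta(g)$, with $\vartheta$ smooth, such that $f=0$ on $W_0$ and $f=\rho^m$ on $W_1$. Since $g$ is conserved, the Hamiltonian flow of $f$ is
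\begin{equation}\label{ham}
G_s(x)=\exp\big(s\vartheta'(g(x))X_g\big)(x).
\end{equation}
It is analytic in $s$, although $\vartheta$ is not analytic. The associated function $\int_0^s(A_t(X_f)+f)\circ G_{\sigma}\,d\sigma$ equals $sf$ on $W_0\cup W_1$, as required.

\smallskip
\emph{Case} (I). Put $r=|x|$, $\kappa=\min(r,1)^k$ and $\lambda=\kappa\max(r,1)^m$. Then
\[
\Lambda(r)\asymp r^2\lambda/\kappa,\qquad r^{m-2}\le\kappa\lambda .
\]
For $0<r\le2\rho$, the derivatives of $\partial_t\varphi_t$ of order $j\le3$ are $\cO(r^{m+1-j})$. Hence $\omega_t-\omega_0=\cO(c_0\lambda)$. By \eqref{modelI}, $\varphi_t$ is plurisubharmonic for small $c_0$, and
\[
|\omega_t^{-1}|\le C/\lambda,\qquad|D\omega_t|\le C\lambda/(r\kappa).
\]
We solve \eqref{moser} with $H_t=0$ and get
\[
|X_t|\le Cr^m/\lambda\le Cr^2\kappa,\qquad|DX_t|\le Cr^{m-1}/(\kappa\lambda)\le Cr .
\]
This gives \eqref{Fbound}. If $r\le\rho/2$, these bounds persist for complex $t$, in the ball of radius $cr\kappa$ around $x$ in the complexification $\C^{2n}$ of $\C^n$, because $\omega_t$ varies there by a small multiple of $\lambda$. The complex orbit of $x$ moves by $\cO(|t|r^2\kappa)$, so it stays in this ball. Gronwall's lemma and the bound $A_t(X_t)=\cO(r\Lambda(r))$ complete the proof of (a).

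For (b), take $g=|x|^2$, $c_1=1/8$, and $\vartheta(g)=\rho^m\vartheta_0(g/\rho^2)$ with a fixed step function $\vartheta_0\in C^\infty$. For $r\asymp\rho$ we have, on the same complex balls, $|X_g|\le C\rho/\lambda$ and $|DX_g|\le C/(\kappa\lambda)$. The time $s\vartheta'(g(x))$ in \eqref{ham} is $\cO(|s|\rho^{m-2})=\cO(|s|\kappa\lambda)$, and its gradient is $\cO(|s|\kappa\lambda/\rho)$. So for small complex $s$ the orbit stays in the ball, and $DG_s-I=\cO(|s|)$.

\smallskip
\emph{Case} (II). Put $r=|x''|$ and expand $\Phi=\sum\Phi_{\alpha\beta}(x')\,x''^\alpha\,\ol{x''}^\beta$. The $x''\ol{x''}$ block of the Levi form is $\cO(r^{2q-2})$, so $\Phi_{\alpha\beta}=0$ when $\alpha,\beta\ne0$ and $|\alpha|+|\beta|<2q$. The off-diagonal block is $\cO(r^{q-1})$, so $\Phi_{\alpha0}$ is holomorphic for $0<|\alpha|<q$, and hence zero by our choice of gauge. Thus
\begin{equation}\label{form}
\Phi=\Phi(x',0)+2\,{\rm Re}\sum_{q\le|\alpha|<2q}\Phi_{\alpha0}(x')\,x''^\alpha+\cO(r^{2q}),
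\end{equation}
where $\Phi(x',0)=\cO(|x'|^2)$ and $\Phi_{\alpha0}(0)=0$. All terms have weighted degree at least $m$, so $\Phi_t=t^{-m}\Phi\circ\delta_t$. Letting $t\to0$, we see that $P$ satisfies (II) on $\C^n$. Since $\Phi_t\circ\delta_\rho=\rho^m\Phi_{t\rho}$, and the constructions below commute with dilations, we may assume $\rho=1$.

Call a smooth $2$-form \emph{adapted} if, in real coordinates, its $dx'\wedge dx''$ coefficients are $\cO(r^{q-1})$ and its $dx''\wedge dx''$ coefficients are $\cO(r^{2q-2})$. An expansion of the type \eqref{form} is preserved by multiplication by $\chi$. Therefore $\omega_t$ and $\partial_t\omega_t$ are adapted. It follows that, for small $t$, $\varphi_t$ is plurisubharmonic and
\[
\omega_t=\Theta\,\widehat\omega_t\,\Theta,\qquad\Theta={\rm diag}(1,r^{q-1}),
\]
where $\widehat\omega_t$ and $\widehat\omega_t^{-1}$ are bounded, together with their derivatives by $\partial_{x'}$ and $r\partial_{x''}$.

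Let $\theta$ be a smooth $1$-form such that $d\theta$ is adapted. The pullback of $\omega_t$ to $\Gamma$ is nondegenerate, so there is a vector field $Y$ on $\Gamma$ such that $\theta_1=\theta-i_Y\omega_t$ pulls back to zero on $\Gamma$. Here we extend $Y=(Y(x'),0)$ independently of $x''$. The form $d\theta_1=d\theta-\mathcal L_Y\omega_t$ is adapted. The homotopy formula for $x\mapsto(x',\tau x'')$ gives $\theta_1=dH+b$, with
\[
H(x)=\int_0^1\theta_1(x',\tau x'')\cdot(0,x'')\,d\tau,\qquad b=\cO(r^q)\,dx'+\cO(r^{2q-1})\,dx''.
\]
Since $\Theta^{-1}b=\cO(r^q)$, the solution of $i_X\omega_t=\theta-dH$ has the form
\begin{equation}\label{X}
X=Y+\big(\cO(r^q),\cO(r)\big).
\end{equation}
These bounds are stable under $\partial_{x'}$ and $r\partial_{x''}$, so $X$ is Lipschitz.

Suppose that $\theta$ is analytic in $(t,x)$ on $B_1$, and let $x\in B_{1/2}\setminus\Gamma$. Then \eqref{X} persists for small complex $t$ in the polydisc $\{|z'-x'|<c,\ |z''-x''|<cr\}\subset\C^{2n}$, because $\Theta(x)^{-1}\omega_t(z)\Theta(x)^{-1}$ is close to $\widehat\omega_0(x)$ there. By Cauchy's inequalities, $DX$ is bounded in a smaller polydisc of the same shape. By \eqref{X}, the complex orbit of $x$ stays in it for a time independent of $x$, and the differential of the flow is $I+\cO(|{\rm time}|)$.

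For (a), take $\theta=-\partial_tA_t$ and $H_t=\chi_0(r)H$ in \eqref{moser}. The cutoff changes $X$ only where $r\ge1$, and there $\omega_t$ is nondegenerate. Since $Y$ and $H$ vanish for $|x'|\ge5/4$, the field $X_t$ is supported in $\Sigma$. On $B_1$ it involves no cutoffs. This proves (a).

For (b), take $\theta=d|x'|^2$. Then $Y=\cO(|x'|)$ and $H=\cO(|x'|r^q)$. For large $C_2$, the function $g=|x'|^2-H+C_2r^{2q}$ is analytic and comparable to $[x]^m$ on $B_1$. As $d(r^{2q})$ obeys the same bounds as $b$, the field $X_g$ is of the form \eqref{X}. Choose $\vartheta=0$ for $g\le\eps_0$ and $\vartheta=1$ for $g\ge2\eps_0$, with $\eps_0$ small, and extend $f$ by $1$ outside $B_1$. Then (b) follows from \eqref{ham}.
\end{proof}

\section{Holomorphic dependence on the weight}\label{sec:hol}

Let $\Pi_t^\rho$ and $K_t^\rho$ be the Bergman projection and kernel of the weight $\Phi_t$ on $B_\rho$. Functions on $B_\rho$ are extended by zero.

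\begin{prop}\label{local}
Let $t$ be real, $|t|\le c_0/\rho$. Let $\Pi'$ be the Bergman projection of a bounded pseudoconvex open set $\Omega'\supset B_\rho$, for a smooth plurisubharmonic weight equal to $\Phi_t$ on $B_\rho$. If $f$ is supported in $B_{c_1\rho}$, then
\[
\|\Pi'f-\Pi_t^\rho f\|\le Ce^{-c\rho^m/h}\|f\|,
\]
where $C$ depends only on a bound for the diameter of $\delta_\rho^{-1}\Omega'$.
\end{prop}

\begin{proof}
We use the coordinates $\delta_\rho^{-1}x$. Put $u=\Pi_t^\rho f$ and let $\eps$ be its norm on $B_\rho\setminus B_{\rho/4}$. By Propositions \ref{CT} and \ref{flows}, $\eps\le8e^{-c\rho^m/h}\|f\|$. Holomorphic functions on $\Omega'$ restrict to $B_\rho$, so $\Pi'f=\Pi'u$. Let $\chi_1\in C_0^\infty(B_\rho)$ equal $1$ on $B_{\rho/4}$. H\"ormander's estimate for plurisubharmonic weights on bounded pseudoconvex sets \cite[Theorem 2.2.3]{Ho} gives $\|(1-\Pi')\chi_1u\|\le C\|u\ol\partial\chi_1\|\le C\eps$. Hence $\Pi'u=u+\cO(\eps)$.
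\end{proof}

Fix $x,y\in\C^n$ and $0<h\le1$. Define $\ell_0$ by $\Lambda(\ell_0)=h$, and put $\ell=2[x]+2[y]+\ell_0$. Then $\ell_0\le h^{1/m}$ and $\ell^{-2|w|}\le Ch^{-n}$. With $C$ large, put
\[
M=Ch^{-n}e^{C\Lambda([x]+[y])/h}.
\]

\begin{prop}\label{holo}
There is $C_1>0$ with the following property. For $\rho\ge C_1(\ell+h^{1/m})$, there is a holomorphic function $k_\rho(t)$ on $|t|<c_0/\rho$, with $|k_\rho|\le M$, such that for real $t$
\begin{equation}\label{approx}
|k_\rho(t)-K'(x,\ol y)|\le Me^{-c\rho^m/h}.
\end{equation}
Here $K'$ is the Bergman kernel of any domain and weight as in Proposition \ref{local}, for instance $K'=K_t^\rho$. The constant in $M$ depends on the same bound for the diameter.
\end{prop}

\begin{proof}
We first represent evaluation at $x$ in a way which is analytic along the flow $F_t$. In the coordinates $\delta_\ell^{-1}\zeta$, choose a fixed cutoff $\psi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$, and put $\psi_t=\psi\circ F_t^{-1}$. In these coordinates $|x|\le1/2$, and the Bochner--Martinelli formula gives, for holomorphic $u$,
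\[
u(x)=-\frac{(n-1)!}{\pi^n}\int u(\zeta)\sum_j\partial_{\ol\zeta_j}\psi_t(\zeta)\,\frac{\ol\zeta_j-\ol x_j}{|\zeta-x|^{2n}}\,L(d\zeta).
\]
In the original coordinates we write this as $u(x)=(e^{-\Phi_t/h}u\,d\zeta,f_{x,t})$. The $(n,0)$-form $f_{x,t}$ is supported in $B_{3\ell}\subset B_{c_1\rho}$, and
\[
K'(x,\ol y)=(\Pi'f_{y,t},f_{x,t}).
\]

Let $\mathcal U_t=e^{iS_t/h}F_t^*$ and $g_{x,t}=(\mathcal U_t^*)^{-1}f_{x,t}=\cM(DF_t)\,\mathcal U_tf_{x,t}$. This form is supported in ${\rm supp}\,d\psi$. It is the product of $e^{(\Phi_t\circ F_t+iS_t)/h}$ and a rational expression in $F_t$ and $DF_t$, linear in $d\psi$. Apply Proposition \ref{flows}(a) at the scale $4\ell$. If $C_1$ is large, the denominators stay away from zero for complex $|t|<c_0/\rho$. So $g_{x,t}$ extends holomorphically to this disc, and
\[
\|g_{x,t}\|\le C\ell^{-|w|}e^{C\Lambda(\ell)/h}.
\]
The same bound holds for $f_{x,t}$ when $t$ is real. Its square is at most $M$.

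On $B_{2\rho}$, let $T_t=DF_t$ in $B_{\rho/2}$ and $T_t=I$ elsewhere. This field is holomorphic in $t$, and so is
\[
k_\rho(t)=\frac1{2\pi i}\oint_{|z|=1/4}\big(R_P[T_t]\,g_{y,t},\,g_{x,\ol t}\big)\,dz .
\]
After increasing the constant in $M$, we have $|k_\rho|\le M$.

Now let $t$ be real. If $T_t$ is replaced by $DF_t$, then by \eqref{riesz} and \eqref{transport} the integral becomes the Bergman kernel of $\varphi_t$ on $B_{2\rho}$, evaluated at $(x,\ol y)$. The same formulas give
\[
(R_P[T_t]-R_P[DF_t])\,g_{y,t}=R_P[T_t]\,Q\,\mathcal U_t\,R_{\varphi_t}f_{y,t},
\]
with $Q=0$ on $B_{\rho/2}$. The map $F_t$ sends the complement of $B_{\rho/2}$ into $W_1$. By Proposition \ref{CT}, the right hand side is therefore $\cO(e^{-c\rho^m/h})\|f_{y,t}\|$. This proves \eqref{approx} for $(B_{2\rho},\varphi_t)$. By Proposition \ref{local}, it follows for $K_t^\rho$, and then for every $K'$.
\end{proof}

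\section{End of the proof of Theorem \ref{main}}\label{sec:end}

\emph{Summation over scales.} Fix a small $\rho_*>0$ and let $\rho$ run through the numbers $2^i\rho_*$, $i\in\mathbf Z$, which are at least $C_1(\ell+h^{1/m})$. Let $\rho_0$ be the smallest of them, so that $\rho_0\asymp[x]+[y]+h^{1/m}$. Put $d_{\rho_0}=k_{\rho_0}$, and $d_\rho=k_\rho-k_{\rho/2}$ for $\rho>\rho_0$.

For $\rho>\rho_0$, the function $d_\rho$ is bounded by $2M$ on the disc $|t|<c_0/\rho$. By \eqref{approx} with $K'=K_t^\rho$, it is bounded by $2Me^{-c\rho^m/h}$ on the real diameter. The two constants theorem gives a bound of the latter form, with a smaller $c$, on the disc of half the radius. Hence the Taylor coefficients of $d_\rho$ satisfy
\begin{equation}\label{dyadic}
|d_{\rho,j}|\le2M(C\rho)^j\eps_\rho,\qquad\eps_{\rho_0}=1,\quad\eps_\rho=e^{-c\rho^m/h}\ \text{ for }\rho>\rho_0 .
\end{equation}
Since $\rho^je^{-c\rho^m/2h}\le(Cjh)^{j/m}$ and $\rho_0^m\ge h$, we have
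\begin{equation}\label{sum}
\sum_\rho\rho^j\eps_\rho\le C^{j+1}\big(\rho_0+(jh)^{1/m}\big)^j .
\end{equation}
Thus $\widehat K_j=\sum_\rho d_{\rho,j}$ is well defined and satisfies \eqref{coef}. If $\rho\geq\rho_0$ and $C\rho|t|\le1/2$, then
\begin{equation}\label{tel}
k_\rho(t)-\sum_{j<N}\widehat K_jt^j=\sum_{\rho'\le\rho}\sum_{j\ge N}d_{\rho',j}t^j-\sum_{\rho'>\rho}\sum_{j<N}d_{\rho',j}t^j .
\end{equation}

Take $\rho=\rho_*$ and $t=1$. This is allowed when $\rho_*$ is small and $x,y,h$ are small enough. By \eqref{dyadic}, both double sums are bounded by $C^{N+1}M\sum_{\rho'}\rho'^N\eps_{\rho'}$. By \eqref{approx}, $k_{\rho_*}(1)$ differs from $K_\Omega(x,\ol y)$ by at most $Me^{-c/h}\le MC^N(Nh)^{N/m}$. Using \eqref{sum}, we get \eqref{rem} with $\widehat K_j$ in place of $K_j$.

\medskip
\emph{Identification of the coefficients.} In this step $h,x,y,N$ are fixed, constants may depend on them, and we return to weighted spaces of functions. Sum Proposition \ref{local}, with $t=0$, over the radii $2^i\rho$. It shows that for $f$ supported in $B_{c_1\rho}$, the functions $\Pi_0^{2^i\rho}f$ converge in $L^2(\C^n;e^{-2P/h})$. The limit is entire and has the same scalar products with $H_P(\C^n)$ as $f$, so it is $\Pi_Pf$. Hence $\|\Pi_Pf-\Pi_0^\rho f\|\le Ce^{-c\rho^m}\|f\|$ for $\rho\ge1$. Splitting $u\in\cS$ along $B_{c_1\rho}$, we obtain
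\begin{equation}\label{tails}
\|\Pi_Pu-\Pi_0^\rho(1_{B_\rho}u)\|=\cO(\rho^{-\infty}),\qquad\rho\to\infty .
\end{equation}
In particular $\Pi_P\cS\subset\cS$. The functions $K_0(\cdot,\ol y)$ and $K_0^\rho(\cdot,\ol y)$ are the projections of one and the same compactly supported function. So $K_0(\cdot,\ol y)\in\cS$, the two differ by $\cO(\rho^{-\infty})$, and \eqref{rec} defines elements of $\cS$.

Let $t\to0^+$ and take $\rho\asymp t^{-1/(2m+2)}$ in our dyadic set. By \eqref{approx}, \eqref{dyadic} and \eqref{tel},
\[
K_t^\rho(x,\ol y)=\sum_{j<N}\widehat K_jt^j+\cO(t^N).
\]
On $B_\rho$ we have $\Phi_t-P=\cO(t(1+[\zeta])^{m+1})=\cO(t^{1/2})$. Hence
\[
\mathcal T=\Pi_0^\rho\,e^{-2(\Phi_t-P)/h}=1+\cO(t^{1/2})\quad\text{on }H_P(B_\rho).
\]
The reproducing property gives $\mathcal TK_t^\rho(\cdot,\ol y)=K_0^\rho(\cdot,\ol y)$. Also,
\[
e^{-2(\Phi_t-P)/h}=1+\sum_{1\le i<N}t^ie_i+\cO\big(t^N(1+[\zeta])^{N(m+1)}\big)\quad\text{on }B_\rho .
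\]
By \eqref{rec} and \eqref{tails}, it follows that $\mathcal T\sum_{j<N}t^jK_j(\cdot,\ol y)=K_0^\rho(\cdot,\ol y)+\cO(t^N)$ in $H_P(B_\rho)$. Inverting $\mathcal T$ and evaluating at $x$, we find
\[
K_t^\rho(x,\ol y)=\sum_{j<N}K_j(x,\ol y)\,t^j+\cO(t^N).
\]
Therefore $\widehat K_j=K_j(x,\ol y)$, which proves \eqref{coef} and \eqref{rem}. The last expansion also shows that $K_j$ is Hermitian. Being holomorphic in $x$, it is holomorphic in $(x,\ol y)$.

\medskip
\emph{The reproducing property.} Take $N=\lceil1/(C_0h)\rceil$ in \eqref{rem}. If $C_0$ is large and $r_0,h$ are small, then $C((Nh)^{1/m}+2r_0)\le1/e$. The error on $B_{r_0}\times B_{r_0}$ is then at most $Ch^{-n}\exp((C\Lambda(2r_0)-1/C_0)/h)$. Decreasing $r_0$, we get \eqref{expo}.

It remains to prove \eqref{rep} with $K_\Omega$ in place of $\wt K$. All that we use is that (I) or (II) holds at each point of $\ol U$, which is the case when $r_0$ is small. Proposition \ref{local}, with $t=1$, is invariant under local changes of gauge. So each point of $\ol U$ has neighborhoods $W_0\subset B\subset V$ such that
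\[
\|\Pi_\Omega f-\Pi_Bf\|\le Ce^{-c/h}\|f\|,\qquad{\rm supp}\,f\subset W_0,
\]
where $\Pi_\Omega$ and $\Pi_B$ are the Bergman projections for $\Phi$. For $u\in H_\Phi(V)$ we have $(u,\Pi_Bf)=(u,f)$. Hence
\[
(\wt\Pi_Vu-u,f)=(u,\Pi_\Omega f-\Pi_Bf)_V=\cO(e^{-c/h})\|u\|\,\|f\| .
\]
Covering $\ol U$ by finitely many such $W_0$ gives \eqref{rep}, and Theorem \ref{main} follows. \qed

\medskip
\noindent{\it Remark.} Let $q=1$, so that $m=2$, and put $\Psi_t=t^{-2}\Psi(tx,t\ol y)$. Comparing \eqref{rem} with the expansion modulo $\cO(h^\infty)$ of \cite{BBS}, we get the formal identity
\[
e^{-2\Psi_t}\sum_jt^jK_j(x,\ol y;1)=\sum_kt^{2k}a_k(tx,t\ol y).
\]
For $|x|,|y|\le\sqrt j$, the coefficient of $t^j$ on the left is at most $C^{j+1}j^{j/2}$, by \eqref{coef} and Cauchy's inequalities in $t$. So the homogeneous part of $a_k$ of degree $i=j-2k$ is bounded on the unit ball by $C^{j+1}j^k\le(eC)^{j+1}k!$. Thus $\sum a_kh^k$ is a classical analytic symbol.

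\medskip
\noindent{\it Remark.} Let $n=1$ and $\Phi=|x|^m+|x|^{m+2}$, with $m$ even. Then $\sum t^jK_j(0,0;1)$ is the reciprocal of the formal series $\int e^{-2|x|^m-2t^2|x|^{m+2}}L(dx)$. In the latter, the coefficient of $t^{2i}$ has modulus at least $c^{i+1}\Gamma(i+(2i+2)/m)/i!\ge c'^{\,i+1}i^{2i/m}$. Gevrey classes of formal series are stable under taking reciprocals. So the exponent $1/m$ in \eqref{coef} cannot be lowered.

\section{The remainder in dimension one}\label{sec:one}

We prove Theorem \ref{one}, working with unweighted norms on the disc $\Omega$. Put $Z=Z_1$, $\nabla=hd+iA_\Phi$ and $\eps=h^{1/\nu}$. Integration by parts gives
\begin{equation}\label{BK}
\|Z^*\beta\|^2=\frac14\|\nabla\beta\|^2+\frac h4\int\Delta\Phi\,|\beta|^2,\qquad\beta\in H_0^1(\Omega).
\end{equation}
Since $|\nabla\beta|\ge h\,|d|\beta||$, we get $h\|\beta\|\le C\|Z^*\beta\|$. Hence $\Pi_\Omega f=f-Z^*\alpha$, where $\alpha\in H_0^1(\Omega)$ is determined by $(Z^*\alpha,Z^*\beta)=(f,Z^*\beta)$ for all $\beta\in H^1_0(\Omega)$.

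We use an Agmon estimate in the spirit of \cite{C91}. Let $\psi$ be real and Lipschitz, with $\psi=0$ on ${\rm supp}\,f$ and $h\|\beta\,d\psi\|\le\|Z^*\beta\|$ for all $\beta\in H_0^1(\Omega)$. Taking $\beta=e^{2\psi}\alpha$ in the equation gives $\frac34\|Z^*(e^\psi\alpha)\|^2\le\frac32\|f\|\,\|Z^*(e^\psi\alpha)\|$. Therefore
\begin{equation}\label{agmon}
h\|e^\psi\alpha\|+\|e^\psi Z^*\alpha\|\le C\|f\| .
\end{equation}

\emph{The upper bound.} We take $\wt K=K_\Omega$, which is exact for $W=\Omega$. The case $\nu=1$ was treated in Section \ref{sec:end}, so let $\nu\ge4$. Fix a closed annulus in $V\setminus\ol U$. On each circle in this annulus, $\Delta\Phi$ is bounded below by a multiple of the $(\nu-2)$-th power of the distance to a set with boundedly many points. So $h\Delta\Phi\ge ch^2/\eps^2$ on at least half of each arc of length $\eps$. By \eqref{BK} and the Poincar\'e inequality on these arcs, $\|Z^*\beta\|$ controls $h/\eps$ times the norm of $\beta$ on the annulus.

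Thus \eqref{agmon} applies to $f$ supported in $U$, with a radial $\psi$ increasing from $0$ to $c/\eps$ across the annulus. Let $\chi\in C_0^\infty(V)$ equal $1$ on the disc bounded by its outer circle. If $Zu=0$ in $V$, then
\[
(u,\Pi_\Omega f)_V-(u,f)=-(hu\,\partial_{\ol x}\chi,\alpha)-((1-\chi)u,Z^*\alpha)_V=\cO(e^{-c/\eps})\|u\|\,\|f\| .
\]
This is the upper bound.

\medskip
\emph{Reduction of the lower bound.} Let $f\in L^2(U)$, $\|f\|=1$, and let $\wt K$ be a competing kernel for which the maximum in the definition of $E(h)$ equals $E$. The function $\wt\Pi_\Omega^*f$ lies in $\ker Z$. By duality, it differs from $\Pi_Wf$ by at most $E$ in $L^2(W)$, for $W=V$ and $W=\Omega$. Since $\|\Pi_\Omega f\|^2=(\Pi_\Omega f,f)=(\Pi_\Omega f,\Pi_Vf)_V$, we get
\[
\|\Pi_\Omega f\|^2_{\Omega\setminus V}=(\Pi_\Omega f,\Pi_Vf-\Pi_\Omega f)_V\le2E .
\]
It therefore suffices to find such an $f$ with
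\begin{equation}\label{goal}
\|\Pi_\Omega f\|_{\Omega\setminus V}\ge e^{-C/\eps}.
\end{equation}
If $\nu=1$, take $f$ proportional to $1_Ue^{-\Phi/h}$. Testing against $e^{-\Phi/h}\in\ker Z$ gives $\|\Pi_\Omega f\|\ge e^{-C/h}$. For holomorphic functions, the unweighted norms on $\Omega$ and on $\Omega\setminus V$ are equivalent, and \eqref{goal} follows. From now on $\nu\ge4$.

\medskip
\emph{The model.} On $\R^2_{X,Y}$, let $\nabla_1=\partial_X$ and $\nabla_2=\partial_Y-iX^{\nu-1}$. Let $\cH$ be the completion of $C_0^\infty$ for the norm $(\|\nabla_1\beta\|^2+\|\nabla_2\beta\|^2)^{1/2}$. Let $\cP_0:\cH\to\cH^*$ be the operator of the form $\|(\nabla_1-i\nabla_2)\beta\|^2$, which is equivalent to the square of that norm. On functions $e^{i\zeta Y}\phi(X)$ it acts by
\begin{align*}
\cP(\zeta)&=(-\partial_X+\zeta-X^{\nu-1})(\partial_X+\zeta-X^{\nu-1})\\
&=-\partial_X^2+(\zeta-X^{\nu-1})^2+(\nu-1)X^{\nu-2}.
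\end{align*}
For real $\xi$, the lowest eigenvalue of $\cP(\xi)$ is bounded below by a positive constant, and it tends to infinity with $|\xi|$. In particular $\cH\subset L^2$. For real $\tau$ we have ${\rm Re}\,\cP(\xi-i\tau)=\cP(\xi)-\tau^2$, so this operator is uniformly coercive for large $|\xi|$. By the analytic Fredholm theorem, $\cP(\zeta)$ is invertible outside a discrete set. Hence $e^{-\tau Y}\cP_0e^{\tau Y}:\cH\to\cH^*$ is invertible for all real $\tau$ outside a countable set.

As in \cite{CG}, consider
\[
\mathcal F(\zeta)=\int_\R e^{2\zeta X-2X^\nu/\nu}\,dX .
\]
This function is entire, even, nonconstant, and of order at most $\nu/(\nu-1)<2$. By Hadamard's theorem it has zeros. They are not real and come in conjugate pairs, so we may choose one of the form $\zeta_1=\xi_1-i\tau_1$ with $\tau_1>0$. Then
\[
\phi(X)=e^{X^\nu/\nu-\zeta_1X}\int_{-\infty}^Xe^{2\zeta_1X'-2X'^\nu/\nu}\,dX'
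\]
is a Schwartz function. The function $v_0=e^{i\zeta_1Y}\phi(X)$ satisfies $\cP_0v_0=0$, and $(\nabla_1-i\nabla_2)v_0$ vanishes nowhere. Fix $0<\tau_-<\tau_1<\tau_+$ outside the countable set above.

\medskip
\emph{A slowly growing solution.} Let $r_V<r_\Omega$ be the radii of $V$ and $\Omega$, and fix $r_1\in(r_V,r_\Omega)$. Take an arc on which $\Delta\Phi$ vanishes to order $\nu-2$, and a point $p\in U$ on it. Choose a compact subarc in $\Omega$ which has $p$ in its interior and whose outer end lies in $\{|x|>r_1\}$. Complexifying a suitable analytic parametrization, we get a holomorphic coordinate $s+iy$ near the subarc with the following properties. The subarc is $\{s=0,\ y_-\le y\le y_+\}$, the point $p$ is the origin, $y$ increases outward, and in this coordinate $\Delta\Phi=(\nu-1)s^{\nu-2}(1+\cO(s))$.

Define $\sigma=s+\cO(s^2)$ by $\sigma^{\nu-1}=\int_0^s\Delta\Phi\,ds'$. Then $\omega_\Phi=-d(\sigma^{\nu-1})\wedge dy$, so that $A_\Phi=-\sigma^{\nu-1}dy$ after a change of gauge. Consider the tube $\mathcal V=\{|\sigma|<\delta,\ y_-<y<y_+\}$ and put $(\sigma,y)=\eps(X,Y)$. The form $\|Z^*\beta\|^2$ is conformally invariant. On $\mathcal V$, it is therefore $h^2/4$ times the model form, plus a form in $(\nabla_1\beta,\nabla_2\beta)$ with coefficients $\cO(\delta h^2)$. Extend this perturbation by zero, and let $\cP$ be the resulting perturbation of $\cP_0$. For small $\delta$, independent of $h$, the operators $e^{-\tau_\pm Y}\cP e^{\tau_\pm Y}$ are uniformly invertible.

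Let $\vartheta(Y)$ be smooth, equal to $0$ for $Y\le-1$ and to $1$ for $Y\ge1$. Solve
\[
\cP v_\pm=\cP_0(\vartheta v_0),\qquad v_\pm\in e^{\tau_\pm Y}\cH .
\]
In the respective norms, $v_+=\vartheta v_0+\cO(\delta)$ and $v_-=(\vartheta-1)v_0+\cO(\delta)$. Put $v=v_+-v_-$ and fix $\delta$ small. In the original variables, $ZZ^*v=0$ in $\mathcal V$, and
\begin{equation}\label{v}
\|Z^*v\|_{\mathcal V_0}\ge ch,\qquad\|(v,\nabla v)\|_{\mathcal V}\le Ce^{C/\eps},\qquad\|(v,\nabla v)\|_{\mathcal V\cap\{y<y_-/2\}}\le Ce^{-c/\eps},
\end{equation}
where $\mathcal V_0=\{|X|,|Y|<1\}\subset U$.

\medskip
\emph{Conclusion.} Let $f$ be $1_{\mathcal V_0}Z^*v$, normalized in $L^2$, and let $\alpha$ be as above. Choose $\chi\in C_0^\infty(\mathcal V)$, equal to $1$ near $p$, such that ${\rm supp}\,d\chi$ is covered by the inner end $\{y<y_-/2\}$, the sides $\{|\sigma|\ge\delta/2\}$ and the outer end $\{|x|>r_1\}$. Then
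\[
ch\le(Z^*(\chi v),f)=(Z^*(\chi v),Z^*\alpha)=([ZZ^*,\chi]v,\alpha).
\]
By \eqref{v}, the inner end contributes $\cO(h^{-1}e^{-c/\eps})$. The sides lie in a compact subset of $\{\Delta\Phi>0\}$. By \eqref{BK}, we may apply \eqref{agmon} with $\psi=ch^{-1/2}\psi_0$, where $\psi_0\in C_0^\infty(\{\Delta\Phi>0\})$ equals $1$ on the sides. So they contribute $\cO(h^{-1}e^{C/\eps-c/\sqrt h})$, which is negligible because $\nu\ge4$. The outer end must account for the rest, and therefore
\[
\|\alpha\|_{\{|x|>r_1\}}\ge e^{-C_3/\eps}.
\]

Finally, let $\psi=A|x|^2/\eps$ with $A\ge1$. Applying \eqref{BK} to $e^\psi\alpha$, with the weight $\Phi+h\psi$, gives $h\|e^\psi\alpha\|\le\|e^\psi Z^*\alpha\|$. We have $\|Z^*\alpha\|\le1$, and $Z^*\alpha=-\Pi_\Omega f$ outside $U$. Hence
\[
h\,e^{(Ar_1^2-C_3)/\eps}\le e^{Ar_V^2/\eps}+e^{Ar_\Omega^2/\eps}\,\|\Pi_\Omega f\|_{\Omega\setminus V}.
\]
Choosing $A$ with $A(r_1^2-r_V^2)>C_3$, we obtain \eqref{goal}. This proves Theorem \ref{one}. \qed

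\end{document}
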